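\documentclass{amsart}

\usepackage{amsmath, amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\acl{\mathrm{acl}}
\def\DCF{\mathrm{DCF}_0}
\def\stp{\mathrm{stp}}
\def\alg{\mathrm{alg}}
\def\trdeg{\mathrm{trdeg}}
\def\ld{\mathrm{log}\delta\,}
\def\C{\mathcal C}
\def\U{\mathcal U}
\def\cO{\mathcal O}
\def\Q{\mathbb Q}
\def\e{\epsilon}

\begin{document}

\title[Degenerations of analysable types]
{Degenerations of types that are analysable in the constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Analysability in the constants, which is the model-theoretic form of solvability by classical functions, is shown to survive degeneration in $\DCF$. If a type is analysable in $m$ steps, then so is every point of its Kolchin closure, and so is every limit obtained by sending a constant parameter to zero. When an analysable system is a perturbation of one involving abelian functions, the moduli of those functions are shown to be limits of exact first integrals. An averaging criterion for non-analysability and for minimality is then proved in every dimension. Applications include polynomial potentials in any number of variables, and the determination of all analysable cases of the Lorenz system and of Euler's equations with a torque.
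\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
The classical functions of Painlev\'e and Umemura \cite{umemura} are those reached by repeatedly solving algebraic equations, solving linear differential equations, and substituting integrals into abelian functions. An equation is solvable by such functions exactly when its generic type in $\DCF$ is \emph{analysable in the constants}. Jin \cite{jin} showed that the number of steps required can be arbitrarily large. A single step is governed by an algebraic group, but a tower of steps is not (see \cite{mp}), and it is usually hard to prove that a given equation is not analysable. In mechanics one approaches a difficult equation by letting a parameter tend to zero. We show that this method applies to analysability, in every dimension, and that it yields obstructions even when the limit is completely integrable.

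Specialisation theorems are known for two related notions. One is nonorthogonality to the constants, which concerns only the first step of an analysis; see Hrushovski and Itai \cite{hi} and Jaoui \cite{jaoui}. The other is the Galois groupoid; see Casale and Davy \cite{cd}. For equations of order two there are also the weight arguments of Nishioka \cite{nishioka} and Umemura \cite{umemura2}, and the criterion of Casale and Weil \cite{cw}, which uses variational equations along an algebraic solution. Our criteria need no algebraic solution and place no restriction on the order.

The basic difficulty is that an analysis need not have a limit. Its intermediate steps may involve functions such as $e^{t/\e}$ or $\wp(t/\e)$, and differential specialisations do not in general extend to places \cite{blum}. In Section \ref{sdeg} we prove that analysability in $m$ steps passes to the residue fields of monotone valuations (Theorem \ref{deg}). In Section \ref{sspec} we break an arbitrary specialisation into finitely many such passages. It follows that \emph{every point in the Kolchin closure of a type analysable in $m$ steps is analysable in $m$ steps}, and that the same holds for limits in a constant parameter, including singular perturbations (Theorem \ref{spec}).

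Often the limit is itself analysable, and one must look more closely. The abelian varieties in an analysis are defined over the constants, and in Section \ref{smod} we show that they account for all the abelian varieties in the limit. Thus \emph{if a perturbation of an integrable system is analysable, the moduli of the unperturbed abelian varieties are algebraic over the limits of exact first integrals} (Theorem \ref{moduli}). In Section \ref{savg} we treat perturbations of a linear flow on a nondegenerate family of simple abelian varieties of dimension $g$. The drift of the first integrals defines cohomology classes, which are the algebraic counterparts of the integrals of Poincar\'e and Melnikov. If these classes have rank $\rho$, then every fibration with infinite fibres has fibres of dimension at least $g+\rho$, and if $\rho>0$ the type is not analysable (Theorem \ref{avg}).

The resulting tests are short calculations. No real polynomial potential of degree $5$, or of degree at least $7$, gives an analysable system, whatever the number of variables (Corollary \ref{newton}). A heavy top with distinct moments of inertia is analysable only in Euler's case (Corollary \ref{top}). In Section \ref{sapp} we prove that Euler's equations for an asymmetric body are not analysable under any nonzero prescribed torque, and are minimal unless the torque lies along a principal axis. We also prove that the Lorenz system is analysable precisely when $\sigma=0$ or $(\sigma,b,r)=(\frac12,1,0)$. These tests are not a general decision procedure. Even the existence of a rational first integral has only recently been shown to be decidable on surfaces \cite{hlz}.

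\section{Analysability}\label{sprel}
\noindent
We work in a saturated model $\U$ of $\DCF$, large enough to contain a copy of each differential field that we meet. Its field of constants is $\C$, and the constants of a differential field $K$ are denoted by $C_K$. The fields $K$ and $\C$ are linearly disjoint over $C_K$. Internality and analysability always refer to $\C$.

An extension $L/K$ of finite transcendence degree is \emph{almost internal} if $\stp(a/K)$ is, where $a$ is a transcendence basis. It is \emph{analysable in $m$ steps} if there are algebraically closed differential fields
$$K^\alg=L_0\subseteq L_1\subseteq\dots\subseteq L_m=L^\alg$$
with each $L_i/L_{i-1}$ almost internal. This is the definition used in \cite{jin}. A system of equations is called analysable, or minimal, if its generic type is; minimal means of $U$-rank one.

We use the standard properties of internality, for which see \cite[Chapter 7]{pillay}. Almost internality is preserved by composita, subextensions and extensions of the base, and it descends along independent extensions of the base. An almost internal type is interalgebraic with an internal one \cite[Lemma 2.2]{jin}. All of its realisations are algebraic over the base, $\C$, and one fixed finite tuple. Together with linear disjointness, this gives the following.

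\begin{fact}\label{bounded}
If $K$ is algebraically closed and $L/K$ is almost internal, there is an integer $d$ such that $\trdeg(M/KC_M)\leq d$ for every compositum $M$ of $K$-conjugates of $L$.
\end{fact}

The next lemma is well known; compare \cite{ks}. We need it with the bound on the length.

\begin{lemma}\label{sub}
If $\stp(a/K)$ is analysable in $m$ steps and $b\in\acl(Ka)$, then $\stp(b/K)$ is analysable in $m$ steps.
\end{lemma}

\begin{proof}
Let $(a_1,\dots,a_m)$ be an analysis of $a$, let $a_0$ be empty, and let $B_i$ be the algebraic closure of $K$ together with the canonical base of $\stp(a_i/Kb)$. These fields increase from $B_0=K^\alg$ to $B_m=\acl(Kb)$. Take a Morley sequence $(a_1^j,\dots,a_m^j)_j$ of $\stp(a_1\dots a_m/Kb)$. Then $B_i$ is algebraic over $K$ and finitely many $a_i^j$, so it is almost internal over $K(a_{i-1}^j)_j$. The latter is independent from $b$ over $B_{i-1}$. Hence $B_i/B_{i-1}$ is almost internal.
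\end{proof}

For a commutative algebraic group $G$ over the constants, we write $\ld\colon G\to\mathrm{Lie}\,G$ for the logarithmic derivative. We recall the following from Kolchin's Galois theory \cite[Chapter VI]{kolchin} and the theory of binding groups.

\begin{fact}\label{galois}
Let $F$ be an algebraically closed differential field, and consider extensions of $F$ without new constants.
\begin{enumerate}[label=(\alph*)]
\item A tuple whose type over $F$ is internal lies in a strongly normal extension. Galois groups over $F$ are connected, and they are commutative if $F=C_F$.
\item If $G$ is a commutative algebraic group over $C_F$ and $\ld e$ is rational over $F$, then $F(e)/F$ is strongly normal and its group is a subgroup of $G$. Every strongly normal extension of $F$ with group $G$ has this form, with $e$ generic in $G$.
\end{enumerate}
\end{fact}

We also use Chow's rigidity theorem \cite{conrad}. If an abelian variety is defined over an algebraically closed field of characteristic zero, then so are all its abelian subvarieties, quotients and isogenous covers, with the maps between them.

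\begin{definition}
A \emph{Riccati space} in $L/F$ is a finite-dimensional $F$-subspace $W\subseteq L$ with $1\in W$ and $(\delta+\lambda)W\subseteq W$ for some $\lambda\in L$. We call $\lambda$ a \emph{multiplier} of $W$. The extension $L/F$ is \emph{linear} if it is a union of Riccati spaces.
\end{definition}

Note that $\lambda=(\delta+\lambda)1\in W$, so $F(W)$ is a differential field. If $z\neq0$ and $\delta z=\lambda z$, then $zW$ is closed under $\delta$. Each element of $W$ is therefore a quotient of two solutions of linear differential equations over $F$. In particular, linear extensions of finite transcendence degree are almost internal.

\begin{lemma}\label{tower}
Let $F\subseteq L$ be algebraically closed differential fields with the same constants, and suppose $L/F$ is almost internal. Then $L$ is algebraic over a subfield $F(a)(W)$, where $a$ is a point of an abelian variety over $C_F$ with $\ld a$ rational over $F$, and $W$ is a Riccati space over $F(a)$.
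\end{lemma}

\begin{proof}
By Fact \ref{galois}, $L$ is algebraic over a fixed field $N^H$, where $N/F$ is strongly normal with connected group $G$. Shrinking $N$, we may assume that $G$ acts faithfully on $G/H$. Then $H$ is linear, since it acts faithfully on a jet space at the point that it fixes. Let $G'$ be the product of $H$ with the largest connected linear subgroup of $G$. Then $G'$ is linear and $G/G'$ is an abelian variety. So $N^{G'}=F(a)$ as required, and $N/F(a)$ is a Picard--Vessiot extension.

By Chevalley's theorem, $H$ is the stabiliser of a line in a representation of $G'$. This representation is the solution space in $N$ of a linear system over $F(a)$. Let $(y_0,\dots,y_s)$ span the line, with $y_0\neq0$. The ratios $y_i/y_0$ generate $N^H$ over $F(a)$, and they span a Riccati space with multiplier $\delta y_0/y_0$.
\end{proof}

\section{Degenerations}\label{sdeg}
\noindent
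Absolute values and seminorms are real-valued, nonarchimedean and trivial on $\Q$. A valued field $K$ has valuation ring $\cO_K$, residue field $\bar K$ and completion $\hat K$. A valued differential field is \emph{monotone} if $|\delta f|\leq|f|$ for all $f$; see \cite{adh}. In that case $\delta$ induces a derivation on $\bar K$. We refer to $\bar K/\bar k$ as a \emph{degeneration} of $K/k$. Recall that $\trdeg(\bar K/\bar k)\leq\trdeg(K/k)$.

\begin{remark}\label{extend}
Completions of monotone fields are monotone by continuity. Algebraic extensions are monotone too. Indeed, a finite extension of a complete field of residue characteristic zero is an unramified extension followed by a totally ramified one generated by radicals. Each of these has an orthogonal basis of monomials $\theta$ with $|\delta\theta|\leq|\theta|$.
\end{remark}

\begin{theorem}\label{deg}
Let $K$ be monotone and let $k$ be a differential subfield. If $K/k$ is analysable in $m$ steps, then so is $\bar K/\bar k$.
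\end{theorem}

The proof uses three lemmas.

\begin{lemma}\label{linres}
Suppose $L$ is monotone and is generated over $F$ by Riccati spaces with multipliers in $\cO_L$. Then $\bar L/\bar F$ is linear. This applies in particular when $L$ is generated over $F$ by constants.
\end{lemma}

\begin{proof}
The span of the products of elements of two Riccati spaces is a Riccati space, and the multipliers add. So any $f\in\cO_L$ is a quotient $y_1/y_0$ of elements of one Riccati space $W$, with multiplier $\lambda\in\cO_L$. Now $W/y_0$ is a Riccati space containing $f$, with multiplier $\lambda+\delta y_0/y_0\in\cO_L$. The residues of its integral elements form an $\bar F$-space of dimension at most $\dim W$. This is a Riccati space containing $\bar f$. For a constant $c$, use $W=F+Fc$ and $\lambda=0$.
\end{proof}

\begin{lemma}\label{taylor}
Let $|\cdot|$ be a multiplicative seminorm on a differential $\Q$-algebra, and suppose that the sequence $(|\delta^nz|)_n$ is bounded for each $z$. For $0<r\leq1$, the formula
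$$\|z\|_r=\sup_{n\geq0}|\delta^nz|\,r^n$$
defines a multiplicative seminorm with $\|\delta z\|_r\leq r^{-1}\|z\|_r$.
\end{lemma}

\begin{proof}
The map $z\mapsto\sum_n(\delta^nz)t^n/n!$ is a ring homomorphism. For $r<1$ we are composing it with the Gauss seminorm of radius $r$, which is multiplicative. The case $r=1$ follows on letting $r$ increase to $1$. The inequality is immediate.
\end{proof}

\begin{lemma}\label{amalg}
Any two monotone extensions $L,L'$ of $K$ embed isometrically over $K$ in a monotone field in which $\bar L$ and $\bar L'$ are algebraically independent over $\bar K$.
\end{lemma}

\begin{proof}
Let $x$ be a family in $\cO_L$ lifting a transcendence basis of $\bar L/\bar K$. The absolute value on $K(x)$ is the Gauss norm. Give the rational function field $L'(x)$ the Gauss norm too, and amalgamate $L$ and $L'(x)$ over $K(x)$ as valued fields, ignoring the derivations. We obtain a multiplicative seminorm $|\cdot|$ on the differential ring $L\otimes_KL'$.

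If $z=\sum a_i\otimes b_i$, then $|\delta^nz|\leq\max_i|a_i||b_i|$ for all $n$. So Lemma \ref{taylor} applies. The kernel of $\|\cdot\|_1$ is a prime differential ideal, and the fraction field of the quotient is monotone. Since $L$ and $L'$ are monotone, they embed in it isometrically. Finally, let $P$ be a polynomial over $\cO_{L'}$ with nonzero reduction. Then $1=|P(x)|\leq\|P(x)\|_1\leq1$. Thus $\bar x$ remains algebraically independent over $\bar L'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{deg}]
Extend the absolute value to $K^\alg$ and take residue fields along an analysis. It suffices to show that if $F$ is algebraically closed and $L/F$ is monotone and almost internal, then $\bar L/\bar F$ is almost internal.

Take $d$ from Fact \ref{bounded}. By Lemma \ref{amalg} there is a monotone compositum $M$ of isometric copies $L_0,\dots,L_d$ of $L$ whose residue fields are independent over $\bar F$. We do not need the $L_j$ themselves to be independent. Put $E=FC_M$. Then
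$$\trdeg(\bar M/\bar E)\leq\trdeg(M/E)\leq d.$$
So some $\bar L_j$ is algebraic over $\bar E\bar L_0\cdots\bar L_{j-1}$. By Lemma \ref{linres}, $\bar E/\bar F$ is almost internal. Hence $\bar L_j$ is almost internal over $\bar F\bar L_0\cdots\bar L_{j-1}$. By independence it is almost internal over $\bar F$.
\end{proof}

Our main source of degenerations is Painlev\'e's method of rescaling.

\begin{example}\label{principal}
Let $x$ be a generic solution of a polynomial system $\delta x_i=P_i(x)$ over a differential field $k_0$. Give $x_i$ an integer weight $w_i$, and suppose that $P_i$ has weighted degree at most $w_i+s$, where $s\geq1$. Let $P_i^0$ be its part of degree $w_i+s$. The \emph{principal part} of the system is $\partial X_i=P_i^0(X)$, where $k_0$ is now given the \emph{zero} derivation.

Adjoin an independent constant $\e$, and put
$$X_i=\e^{w_i}x_i,\qquad \partial=\e^s\delta,\qquad k=k_0(\e),\qquad K=k(X).$$
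Multiplying the derivation by an element of the base changes neither the definable sets nor the constants, so it does not affect analysability. The derivation $\partial$ preserves $k_0[X,\e]$ and kills $\e$. Hence $(K,\partial)$ is monotone for the $\e$-adic absolute value. Its degeneration is $k_0(X)/k_0$, with $X$ a generic solution of the principal part.
\end{example}

For instance, the lower bound of \cite{jin} is stable under terms of lower degree. If $\ell_1,\dots,\ell_n$ are polynomials of degree at most one over any differential field, then the system
$$\delta x_i=x_ix_{i+1}+\ell_i(x)\quad(i<n),\qquad \delta x_n=\ell_n(x)$$
is not analysable in $n-1$ steps. Its principal part is the iterated logarithmic derivative equation of \cite[Corollary 3.3]{jin}.

\section{Specialisations}\label{sspec}
\noindent
A tuple $b$ is a \emph{specialisation} of $a$ over $k$ if $a\mapsto b$ defines a differential $k$-algebra homomorphism $k\{a\}\to k\{b\}$. Equivalently, $b$ lies in the Kolchin locus of $a$ over $k$. A specialisation need not be induced by a monotone absolute value, but a nontrivial part of it always is.

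\begin{lemma}\label{place}
Let $R$ be a differential domain over $k$ whose fraction field $K$ has finite transcendence degree over $k$. Let $\mathfrak p$ be a nonzero prime differential ideal of $R$. Then $K$ has a nontrivial monotone absolute value with $R_{\mathfrak p}\subseteq\cO_K$.
\end{lemma}

\begin{proof}
Choose a valuation ring $V$ of $K$ dominating $R_{\mathfrak p}$. It contains $k$, so it has finitely many prime ideals $0=P_0\subset\dots\subset P_s$. Put
$$\mathfrak q_i=\{f\in R_{\mathfrak p}:\delta^nf\in P_i\text{ for all }n\geq0\}.$$
Then $\mathfrak q_0=0$ and $\mathfrak q_s\supseteq\mathfrak p$. Let $i$ be least with $\mathfrak q_i\neq0$, and fix a nonzero $g\in\mathfrak q_i$.

The rank one valuation ring $V_{P_i}/P_{i-1}$ induces a multiplicative seminorm $|\cdot|\leq1$ on $R_{\mathfrak p}$. Here $|f|<1$ exactly when $f\in P_i$, and $|f|=0$ exactly when $f\in P_{i-1}$. Since $\mathfrak q_{i-1}=0$, the seminorms of Lemma \ref{taylor} have zero kernel and extend to $K$. For $0<r<1$, consider the valuation
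$$\nu_r(f)=\frac{\log\|f\|_r}{\log r}.$$
It is nonnegative on $R_{\mathfrak p}$. It satisfies $\nu_r(\delta f/f)\geq-1$ for nonzero $f\in R_{\mathfrak p}$, and hence for all nonzero $f\in K$. As $|\delta^ng|<1$ for every $n$,
$$\nu_r(g)=\min_n\Big(n+\frac{\log|\delta^ng|}{\log r}\Big)\longrightarrow\infty\qquad\text{as }r\to1.$$

Fix a sequence $r_j\to1$ and a nonprincipal ultrafilter on the indices. The elements $f$ for which the ultralimit of $\nu_{r_j}(f)$ is not $-\infty$ form a valuation ring. This ring contains $R_{\mathfrak p}$ and every $\delta f/f$, but it does not contain $1/g$. Being of finite rank, it is contained in a valuation ring of rank one. The corresponding absolute value is as required.
\end{proof}

\begin{theorem}\label{spec}
Let $\e$ be a constant, and let $(b,0)$ be a specialisation of $(a,\e)$ over $k$. If $\stp(a/k(\e))$ is analysable in $m$ steps, then so is $\stp(b/k)$.

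In particular, taking $\e=0$, every point in the Kolchin closure of a type analysable in $m$ steps is analysable in $m$ steps.
\end{theorem}

\begin{proof}
Let $R=k\{a,\e\}$, let $K$ be its fraction field, and let $\mathfrak p$ be the kernel of the specialisation. We use induction on $\trdeg(K/k)$. If $\mathfrak p=0$ there is nothing to prove. Otherwise take the absolute value of Lemma \ref{place}. It is nontrivial on $K$ and trivial on $k$, so $\trdeg(\bar K/k)<\trdeg(K/k)$. The elements of $R\setminus\mathfrak p$ are units of $\cO_K$, so $(b,0)$ is a specialisation of $(\bar a,\bar\e)$.

The residue field of $k(\e)$ is $k(\bar\e)$. This is clear if $\bar\e=0$. If $\bar\e\neq0$, then $\bar\e$ is transcendental over $k$ because it specialises to $0$, and so the absolute value is trivial on $k(\e)$. By Theorem \ref{deg} and Lemma \ref{sub}, $\stp(\bar a/k(\bar\e))$ is analysable in $m$ steps. The induction hypothesis now applies to $(\bar a,\bar\e)$.
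\end{proof}

The order of the equation is allowed to drop in the limit.

\begin{example}
Consider van der Pol's equation $\e\delta^2x+(x^2-1)\delta x+x=0$, with $\e$ transcendental. Let $b$ be a generic solution of $\delta b=b/(1-b^2)$. One finds recursively a series $u\in\Q(x)[[\e]]$, with constant term $x/(1-x^2)$, such that $\delta x=u$ implies the equation. So $(b,0)$ is a specialisation of $(a,\e)$ for a generic solution $a$. The type of $b$ is orthogonal to the constants by Rosenlicht's theorem \cite{rosenlicht}. We recover the fact that this equation is not analysable.
\end{example}

Every solution of a polynomial system $\delta x=P(x)$ is a specialisation of the generic one. So if such a system is analysable, then \emph{every} solution of each of its principal parts is analysable.

\begin{corollary}\label{newton}
Let $F$ be a polynomial map of degree $d$ from affine $n$-space to itself, over any differential field. Suppose that its top homogeneous part $F_d$ has a nonzero fixed point. If $d=4$ or $d\geq6$, then $\delta^2q=F(q)$ is not analysable.

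In particular, $\delta^2q=-\nabla V(q)$ is not analysable for any real polynomial $V$ of degree $5$ or of degree at least $7$.
\end{corollary}

\begin{proof}
Give $q$ weight $2$ and $\delta q$ weight $d+1$. The principal part is $\partial^2q=F_d(q)$. If $F_d(c)=c$, it has the solution $q=xc$, where $(x,y)$ is generic on the curve
$$y^2=\tfrac2{d+1}x^{d+1}+1,\qquad\partial x=y.$$
Suppose the original system is analysable. Then this equation of order one is almost internal. It is defined over $\Q$, so we may consider it over $\mathbb C$. By Fact \ref{galois}, the form $dx/y$ agrees on a finite cover with the pullback of an invariant form on a one-dimensional algebraic group. Since $dx/y$ has no poles, that group is an elliptic curve. So the periods of $dx/y$ span a $\Q$-space of dimension two. This space is stable under multiplication by the $(d+1)$th roots of unity, which forces $d+1\in\{1,2,3,4,6\}$.

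For the last statement, the top homogeneous part of $V$ has a nonzero extreme value on the real unit sphere. A complex multiple of a point where that value is attained is a fixed point of $F_d$.
\end{proof}

\section{Moduli and first integrals}\label{smod}
\noindent
We now ask which abelian functions can appear in the limit of an analysable system.

\begin{definition}
A \emph{perturbation} is an extension $K/k$ of differential fields, finitely generated as a field extension, with a discrete monotone absolute value that has a uniformiser $\e\in C_k$. We write $S=C_{\bar K}$.
\end{definition}

Example \ref{principal} gives a perturbation. So does any rational vector field $v_0+\e v_1+\dots+\e^Nv_N$, with the $\e$-adic absolute value. The field $S$ consists of the first integrals of the unperturbed system. Its subfield $\overline{C_K}$ consists of those that are limits of exact first integrals.

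\begin{remark}\label{finite}
Let $K'/K$ be a finite extension of valued fields, with ramification index $e$. By Remark \ref{extend} and Abhyankar's lemma, $K'(\e^{1/e})/k(\e^{1/e})$ is again a perturbation. The algebraic closures of $\bar k$, $\bar K$, $S$ and $\overline{C_K}$ are unchanged. This is what we mean by \emph{enlarging} a perturbation.
\end{remark}

We treat the two kinds of step in Lemma \ref{tower} separately. In the next two lemmas, $F\subseteq L$ are intermediate differential fields of a perturbation $K/k$.

\begin{lemma}\label{ricstep}
If $L=F(W)$ for a Riccati space $W$, then $\bar L$ is contained in a subfield of $\bar K$ that is linear over an algebraic extension of $\bar F$.
\end{lemma}

\begin{proof}
Let $F'$ be the relative algebraic closure of $F$ in $\hat K$, and let $W'$ be the $F'$-span of $W$. By Hensel's lemma, $\bar F'$ is the relative algebraic closure of $\bar F$ in $\bar K$. By Lemma \ref{linres}, it suffices to find an integral multiplier of $W'$.

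Choose a multiplier $\lambda\in\e^{-s}\cO_{\hat K}$ with $s\geq0$ least, and suppose $s>0$. Let $\mu$ be the residue of $\e^s\lambda$. By monotonicity, the element $\e^{sn}(\delta+\lambda)^n1$ of $W'$ has residue $\mu^n$. As $W'$ is finite-dimensional, $\mu$ is algebraic over $\bar F'$. So $\mu$ is the residue of some $c\in F'$. But $\lambda-\e^{-s}c$ is also a multiplier of $W'$, contradicting the choice of $s$.
\end{proof}

\begin{lemma}\label{abstep}
Put $C=C_K$. Suppose that $C\subseteq F$ and $L=F(a)$, where $a$ is a point of an abelian variety over $C$ and $\ld a$ is rational over $F$. Then there are a commutative algebraic group $G$ over $\bar C$ and a point $\bar a\in G(\bar L)$ such that $\ld\bar a$ is rational over $\bar F$ and $\bar L/\bar F(\bar a)$ is linear.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the N\'eron model of the abelian variety over $\cO_C$, and let $G$ be its special fibre. The extension $\cO_C\subseteq\cO_L$ preserves the uniformiser and has separable residue extension. Hence $a\in\mathcal A(\cO_L)$ by \cite[\S7.2, Theorem 1]{blr}. Let $\bar a$ be its reduction.

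Choose a basis $(\xi_j)$ of the invariant vector fields of $\mathcal A$. Since $\delta$ is an $\cO_C$-linear derivation of $\cO_L$, there are $\ell_j\in\cO_L$ such that
\begin{equation}\label{flow}
\delta(f(a))=\sum_j\ell_j\,(\xi_jf)(a)
\end{equation}
for all $f$ regular near $\bar a$. The $\ell_j$ are the coordinates of $\ld a$, so they lie in $\cO_F$. Reducing (\ref{flow}) shows that $\ld\bar a$ is rational over $\bar F$.

Adjoin to $\cO_F$ the coordinates of $a$ in an affine neighbourhood of $\bar a$, and localise at the ideal of elements of absolute value less than one. The result is a noetherian local ring $R$, with fraction field $L$ and residue field $\bar F(\bar a)$. It is closed under $\delta$ by (\ref{flow}).

Given $f\in\cO_L$, write $f=y_1/y_0$ with $y_0,y_1\in R$. The ideal $I=\{y\in R:|y|\leq|y_0|\}$ is finitely generated, and it is differential by monotonicity. So the residues of $I/y_0$ form a finite-dimensional $\bar F(\bar a)$-space. This is a Riccati space containing $\bar f$, whose multiplier is the residue of $\delta y_0/y_0$.
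\end{proof}

\begin{definition}
A simple abelian variety $A$ over $S^\alg$ \emph{occurs} in $\bar K/\bar k$ if there are an algebraically closed differential field $F$, with $\bar kS\subseteq F\subseteq\bar K^\alg$, and a point $e\in A(\bar K^\alg)\setminus A(F)$ such that $\ld e$ is rational over $F$.
\end{definition}

\begin{theorem}\label{moduli}
If a perturbation $K/k$ is analysable, then every simple abelian variety occurring in $\bar K/\bar k$ is defined over the algebraic closure of $\overline{C_K}$.
\end{theorem}

\begin{proof}
Adjoin $C=C_K$ to each field of an analysis, take algebraic closures, and apply Lemma \ref{tower} to each step. After enlarging the perturbation, we get a finite tower from $kC$ to $K$ whose steps are finite or of the kinds treated in Lemmas \ref{ricstep} and \ref{abstep}. Lemma \ref{linres} applies to $kC/k$. So $\bar K$ is algebraic over the top of a finite tower
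$$\bar k=E_0\subseteq E_1\subseteq\dots\subseteq E_s\subseteq\bar K^\alg$$
with three kinds of step. Each step is algebraic, or is generated by Riccati spaces, or is generated by a point of a commutative group over $\bar C$ whose logarithmic derivative is rational over the preceding field.

Let $F$ and $e$ witness that $A$ occurs, and put $F_j=(FE_j)^\alg$. Take $j$ least with $e\in A(F_j)$; then $j\geq1$ and the $j$th step is not algebraic. Since $A$ is simple, $F_{j-1}(e)/F_{j-1}$ is strongly normal with group $A$.

Work in a differential closure of $\bar K$, whose field of constants is $S^\alg\subseteq F$. There $F_j$ is contained in the algebraic closure of a strongly normal extension $N$ of $F_{j-1}$. Depending on the kind of step, the group of $N$ is either linear or a subgroup of a commutative group $G$ over $\bar C$.

The compositum $N(e)$ is strongly normal over $F_{j-1}$ and finite over $N$. Its group maps onto $A$, and maps with finite kernel onto the group of $N$. The linear case is therefore impossible. In the other case, $A$ is isogenous to an abelian subvariety of the maximal abelian variety quotient of $G^0$. By Chow's theorem, $A$ is defined over $\bar C^\alg$.
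\end{proof}

The theorem turns classical results on the nonexistence of algebraic integrals into results on non-analysability. We illustrate this with the rigid body.

\begin{example}\label{euler}
Fix distinct nonzero constants $\alpha_1,\alpha_2,\alpha_3$, the reciprocals of the moments of inertia. For $M=(M_1,M_2,M_3)$, put $\omega=(\alpha_1M_1,\alpha_2M_2,\alpha_3M_3)$. Euler's equations $\partial M=M\times\omega$ have the first integrals
$$h_1=\tfrac12M\cdot M,\qquad h_2=\tfrac12M\cdot\omega.$$
The generic level set is an affine part of a smooth intersection of two quadrics in $\mathbb P^3$. On this curve of genus one the vector field is regular and nowhere zero. Its $j$-invariant is that of the four points $\alpha_1,\alpha_2,\alpha_3,h_2/h_1$, which mark the singular quadrics of the pencil. So $j$ is a nonconstant function of $h_2/h_1$.
\end{example}

\begin{corollary}\label{top}
Let the $\alpha_i$ be distinct positive real numbers, and let $c\in\mathbb R^3$ be nonzero. Then the equations of the heavy top,
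$$\delta M=M\times\omega+\gamma\times c,\qquad\delta\gamma=\gamma\times\omega,$$
are not analysable.
\end{corollary}

\begin{proof}
By the theorem of Poincar\'e and Husson \cite{husson}, every algebraic first integral depends algebraically on $h_2+c\cdot\gamma$, $M\cdot\gamma$ and $\gamma\cdot\gamma$. Apply Example \ref{principal} over $\mathbb C$, with $M$ of weight $1$ and $\gamma$ of weight $0$. Then $\overline{C_K}$ has transcendence degree at most three over $\mathbb C$, and it contains $h_2$, $M\cdot\gamma$ and $\gamma\cdot\gamma$. So $h_1$ is transcendental over it. On the other hand, the principal part is the system with $c=0$, and the elliptic curve of Example \ref{euler} occurs in it. The result follows from Theorem \ref{moduli}.
\end{proof}

\section{Averaging}\label{savg}
\noindent
In this section we obtain a test that needs no prior knowledge of first integrals and that constrains every fibration. Let $K/k$ be a perturbation satisfying the following conditions.
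\begin{enumerate}[label=(H\arabic*)]
\item $\trdeg(\bar K/\bar k)=\trdeg(K/k)$, and $\bar k\subseteq S$.
\item $\bar K^\alg=S^\alg(e)^\alg$, where $e$ is a point of a simple abelian variety $A$ over $S^\alg$, and $\xi=\ld e$ is nonzero and rational over $S^\alg$.
\item The pair $(A,\xi)$ is not defined over any proper algebraically closed subfield of $S^\alg$ containing $\bar k$.
\end{enumerate}
Put $g=\dim A$ and $r=\trdeg(S/\bar k)$. When $g=1$, the pair $(A,\xi)$ is classified by its Weierstrass invariants, and (H3) says that $S$ is algebraic over $\bar k(g_2,g_3)$.

We use the following observation several times. If a point of a commutative algebraic group has constant logarithmic derivative $\eta$, then its Zariski locus over $\C$ is a coset of the smallest algebraic subgroup $\Gamma$ with $\eta\in\mathrm{Lie}\,\Gamma$. Indeed, the point is constant modulo $\Gamma$. Conversely, the locus is tangent to $\eta$, so its stabiliser contains $\Gamma$. In particular, $e$ is generic in $A$ and $\trdeg(K/k)=g+r$.

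\begin{lemma}\label{subfields}
Let $E$ be an algebraically closed differential field with $\bar k\subseteq E\subsetneq\bar K^\alg$.
\begin{enumerate}[label=(\alph*)]
\item $E\subseteq S^\alg$.
\item If $\bar K^\alg/E$ is almost internal, then $E=S^\alg$.
\item If $w\in\bar K$ and $\delta w\in S$, then $w\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $S_0=C_E$, and suppose $E\neq S_0$. As $E$ is independent from $S$ over $S_0$, the extension $E/S_0$ is almost internal. By Fact \ref{galois}, $E=S_0(e')^\alg$, where $e'$ is generic in a nontrivial connected commutative group $G$ over $S_0$ and $\xi'=\ld e'$ is rational over $S_0$.

The locus of $(e',e)$ over $\C$ is a coset of a connected subgroup $\Gamma\subseteq G\times A$. This subgroup maps onto both factors. The map to $A$ is finite, because $e'$ is algebraic over $S^\alg(e)$. So $\Gamma$ is a simple abelian variety and both projections are isogenies. Since $(\xi',\xi)\in\mathrm{Lie}\,\Gamma$, Chow's theorem shows that $(A,\xi)$ is defined over $S_0$. By (H3), $S_0=S^\alg$. As $\dim G=g$, we get $E=\bar K^\alg$, a contradiction.

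(b) Take independent copies $(S_j,A_j,\xi_j,e_j)$ of $(S^\alg,A,\xi,e)$ over $E$. By Fact \ref{bounded}, some $e_N$ is algebraic over $\C(e_1,\dots,e_{N-1})$. Let $\Gamma$ and $\Gamma'$ be the subgroups attached to the loci of $(e_1,\dots,e_N)$ and $(e_1,\dots,e_{N-1})$. Then $\Gamma\to\Gamma'$ is an isogeny and $\Gamma\to A_N$ is onto. By Chow's theorem, $(A_N,\xi_N)$ is defined over $(ES_1\cdots S_{N-1})^\alg$. It is also defined over $S_N$, and these two fields are independent over $E$. So it is defined over $E$, and (H3) gives $E=S^\alg$.

(c) Otherwise the locus of $(w,e)$ gives a connected subgroup of $\mathbb G_a\times A$ that is isogenous to $A$ and maps onto $\mathbb G_a$. This is impossible.
\end{proof}

Let $\mathcal H$ be the $S$-vector space $\bar K/(S+\delta\bar K)$, and write $[w]$ for the class of $w\in\bar K$. Choose $h=(h_1,\dots,h_r)$ in $\cO_K$ lifting a transcendence basis of $S/\bar k$, and suppose that
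\begin{equation}\label{drift}
\delta h_i=\e p_i+\e^nu_i,\qquad p_i\in\cO_{k(h)},\quad u_i\in\cO_K,
\end{equation}
for some $n\geq1$. One may always take $n=1$ and $p_i=0$. The general form lets us skip orders at which the equations for $h$ involve only $h$. Define
$$\rho=\dim_S\,\mathrm{span}\big([\bar u_1],\dots,[\bar u_r]\big).$$

The hypotheses and the number $\rho$ are unchanged when the perturbation is enlarged. For $\rho$, consider a relation $\sum c_i\bar u_i=s+\delta w$ in a finite extension of $\bar K$, with the $c_i$ and $s$ constant and some $c_i=1$. Its trace is a nontrivial relation of the same form in $\bar K$.

The next lemma is the main step.

\begin{lemma}\label{slow}
Let $F$ be an intermediate differential field of $K/k$ with $\bar F\subseteq S$. Then $\trdeg(\bar F/\bar k)\leq r-\rho$.
\end{lemma}

\begin{proof}
Let $H$ be the relative algebraic closure of $k(h)$ in $\hat K$. It need not be closed under $\delta$. By Hensel's lemma its residue field is $S$. Let $\delta_0$ be the derivation of $H$ that agrees with $\delta$ on $k$ and kills $h$, and let $\partial_i=\partial/\partial h_i$. The absolute value on $k(h)$ is the Gauss norm, and $\delta\cO_k\subseteq\e\cO_k$. So $\e^{-1}\delta_0$ and the $\partial_i$ are monotone on $k(h)$, and by Remark \ref{extend} they are monotone on $H$. The chain rule and (\ref{drift}) now give
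\begin{equation}\label{chain}
\delta y\in\cO_H+\e^n\sum_iu_i\,\partial_iy\qquad\text{for }y\in\cO_H.
\end{equation}

We claim that
\begin{equation}\label{approx}
\cO_F\subseteq\cO_H+\e^m\cO_{\hat K}\qquad\text{for }1\leq m\leq n.
\end{equation}
This holds for $m=1$, since $\bar F\subseteq S$. Assume it for some $m\leq n$, and write $f\in\cO_F$ as $y+\e^mw$ accordingly. The derivation on $\bar F$ is zero and $\e\in F$. Hence
$$\delta f\in\e\cO_F\subseteq\cO_H+\e^{m+1}\cO_{\hat K}.$$
Comparing with (\ref{chain}) and dividing by $\e^m$, we find
\begin{equation}\label{key}
\delta w+\e^{n-m}\sum_iu_i\,\partial_iy\ \in\ H+\e\cO_{\hat K}.
\end{equation}
The left side is integral, so its residue lies in $S$. If $m<n$, this says that $\delta\bar w\in S$. Then $\bar w\in S$ by Lemma \ref{subfields}(c), which gives (\ref{approx}) for $m+1$.

For $m=n$, we have $\bar y=\bar f$, and (\ref{key}) says that
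$$\sum_i\frac{\partial\bar f}{\partial\bar h_i}\,[\bar u_i]=0.$$
So the differentials of the elements of $\bar F$ lie in the kernel of the $S$-linear map $\Omega_{S/\bar k}\to\mathcal H$ given by $d\bar h_i\mapsto[\bar u_i]$. That kernel has dimension $r-\rho$.
\end{proof}

\begin{theorem}\label{avg}
Assume \textup{(H1)--(H3)}. Let $F$ be an algebraically closed differential field with $k\subseteq F\subsetneq K^\alg$. Then
$$\trdeg(K^\alg/F)\geq g+\rho.$$
If $\rho>0$, then $K^\alg/F$ is not almost internal. In particular, if $\rho>0$ then $K/k$ is not analysable.
\end{theorem}

\begin{proof}
After enlarging the perturbation, we may assume that $F=F_0^\alg$ for an intermediate differential field $F_0$ of $K/k$. By (H1), $\bar F\neq\bar K^\alg$. So $\bar F_0\subseteq S$ by Lemma \ref{subfields}(a), and Lemma \ref{slow} gives
$$\trdeg(K/F_0)\geq\trdeg(\bar K/\bar F_0)\geq g+\rho.$$
If $K/F_0$ is almost internal, then so is $\bar K/\bar F_0$, by Theorem \ref{deg}. Lemma \ref{subfields}(b) then gives $\trdeg(\bar F_0/\bar k)=r$, so $\rho=0$. For the last statement, consider the last nontrivial step of an analysis.
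\end{proof}

\begin{corollary}\label{minimal}
In the setting of Example \ref{principal}, suppose that \textup{(H1)--(H3)} hold, with $\rho=r$, over every differential field extension of $k_0$. Then the system is minimal.
\end{corollary}

\begin{proof}
The generic type has finite rank, so it is nonorthogonal to a minimal type. After extending $k_0$, there is therefore a tuple $b\in\acl(k_0x)$ with $U(b/k_0)=1$. Take $\e$ independent from $x$ over $k_0$. Since $g+\rho=\trdeg(K/k)$, Theorem \ref{avg} gives $\acl(kb)=K^\alg$. Hence $x\in\acl(k_0b)$.
\end{proof}

When $g=1$, the Weierstrass function has $[\wp]\neq0$. This is because $dx/y$ and $x\,dx/y$ are independent modulo exact forms, and by taking traces they remain so on finite covers.

\begin{example}
For the first Painlev\'e equation $\delta^2y=6y^2+t$, give $y$ weight $2$ and $\delta y$ weight $3$. The rescaled equation is $\partial^2Y=6Y^2+\e^4t$. The function
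$$h=\tfrac12(\partial Y)^2-2Y^3-\e^4tY$$
satisfies $\partial h=-\e^5Y$. In the limit, $Y=\wp$ and $(g_2,g_3)=(0,-2\bar h)$. So $\rho=r=1$, and we recover the minimality of the generic solution, known from \cite{nishioka,umemura2}.
\end{example}

\section{Two classifications in $\DCF$}\label{sapp}
\noindent
We finish with two families of order three for which the criterion gives a complete answer. The first describes a rigid body under a torque prescribed in the frame of the body. This is the self-excited top; see \cite{leimanis}. We keep the notation of Example \ref{euler}, so the $\alpha_i$ are distinct. The torque may depend on time in any way.

\begin{theorem}\label{torque}
Let $k_0$ be a differential field containing the $\alpha_i$, and let $\tau\in k_0^3$. The system
$$\delta M=M\times\omega+\tau$$
is analysable if and only if $\tau=0$. It is minimal if and only if at least two coordinates of $\tau$ are nonzero.
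\end{theorem}

\begin{proof}
Give each $M_i$ weight $1$, and keep the same letters for the rescaled variables. Then $\partial M=M\times\omega+\e^2\tau$, and (H1) and (H2) hold with $g=1$ and $r=2$. In the limit, $j$ is a nonconstant function of $h_2/h_1$. Multiplying $(h_1,h_2)$ by $c^2$ gives an isomorphic curve with the vector field multiplied by $c$. So $g_2$ and $g_3$ are algebraically independent over $k_0$, which is (H3). We have
$$\partial h_1=\e^2\sum_i\tau_iM_i,\qquad\partial h_2=\e^2\sum_i\alpha_i\tau_iM_i.$$

The classes $[M_1],[M_2],[M_3]$ are linearly independent. To see this, let $\eta$ be the regular form on the elliptic curve that is dual to the vector field. If $w\in S+\partial\bar K$, then $w\eta$ has no residues. Each $M_i\eta$ has a simple pole at each of the four points at infinity. Changing the signs of two coordinates preserves $\eta$, and these sign changes permute the four points transitively. So the residues of $M\eta$ are
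$$(c_1,c_2,c_3),\quad(c_1,-c_2,-c_3),\quad(-c_1,c_2,-c_3),\quad(-c_1,-c_2,c_3),$$
with all $c_i\neq0$. These vectors span a space of dimension three, as required.

Thus $\rho$ is the rank of the matrix with rows $(\tau_i)$ and $(\alpha_i\tau_i)$. If $\tau\neq0$, then $\rho>0$ and Theorem \ref{avg} applies. If two coordinates of $\tau$ are nonzero, then $\rho=2$ and Corollary \ref{minimal} applies. Conversely, if $\tau=0$ the system is analysable by Example \ref{euler}. If all coordinates other than $\tau_i$ vanish, then $h_2-\alpha_ih_1$ is a first integral, and the system is not minimal.
\end{proof}

The second family is the Lorenz system. Its elliptic limit and its exceptional integrable case are familiar from the Painlev\'e test and from averaging at large $r$; see \cite{tw,sparrow}. What we prove is that there are no further analysable cases.

\begin{theorem}\label{lorenz}
For $\sigma,b,r\in\mathbb C$, the system
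$$\delta x=\sigma(y-x),\qquad\delta y=rx-y-xz,\qquad\delta z=xy-bz$$
is analysable if and only if $\sigma=0$ or $(\sigma,b,r)=(\frac12,1,0)$.
\end{theorem}

\begin{proof}
If $\sigma=0$, then $x$ is constant and the remaining equations are linear. So suppose $\sigma\neq0$. Put $X=\e x$, $Y=\e^2y$, $Z=\e^2(z-r)$ and $\partial=\e\delta$. Then
$$\partial X=\sigma Y-\e\sigma X,\qquad\partial Y=-XZ-\e Y,\qquad\partial Z=XY-\e bZ-\e^3br.$$
For $I=X^2-2\sigma Z$ and $J=Y^2+Z^2$ we compute
\begin{align*}
\partial I&=-2\sigma\e I+2\sigma(b-2\sigma)\e Z+2\sigma br\e^3,\\
\partial J&=-2\e J+2(1-b)\e Z^2-2br\e^3Z.
\end{align*}
In the residue field, $I$ and $J$ are constant, and
$$(\partial Z)^2=(I+2\sigma Z)(J-Z^2),\qquad\partial^2Z=\sigma J-IZ-3\sigma Z^2.$$
So $-\sigma Z/2-I/12$ is a Weierstrass function. The differences of the roots $-I/2\sigma$ and $\pm\sqrt J$ are algebraic over $\mathbb C(g_2,g_3)$, and hence so are $I$ and $J$. Thus (H1)--(H3) hold. Moreover,
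$$[Z]\neq0,\qquad[Z^2]=-\frac I{3\sigma}[Z]\neq0.$$

Taking $n=1$ in (\ref{drift}), we get $\rho>0$ unless $b=2\sigma$ and $b=1$. In that remaining case,
$$\partial I=\e(\e^2r-I),\qquad\partial J=-2\e J-2r\e^3Z.$$
We may then take $n=3$, and we get $\rho>0$ unless $r=0$. By Theorem \ref{avg}, the system can be analysable only if $(\sigma,b,r)=(\frac12,1,0)$.

For these values, return to the original variables and put $I=x^2-z$ and $J=y^2+z^2$. Then $\delta I=-I$, the quotient $m=J/I^2$ is constant, and $u=z/I$ satisfies
$$(\delta u)^2=I(1+u)(m-u^2).$$
So $(u,\delta u/\sqrt I)$ is a point of an elliptic curve over $\mathbb C(m)$, with logarithmic derivative rational over $\mathbb C(m,\sqrt I)$. The generic solution is interalgebraic with $(m,I,u)$, and is therefore analysable.
\end{proof}

\end{document}
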